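\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\low}{{\rm low}}
\newcommand{\up}{{\rm up}}

\title{Lieb-Schultz-Mattis theorem for planar quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The projective representations carried by the spins of a quasicrystal define a class in the pattern-equivariant cohomology of the tiling. It is proved that in dimension two this class vanishes whenever there is a symmetric, weakly pattern-equivariant and invertible state. This was previously known for chains and for generalized valence bond states. The result holds for all compact Lie groups of unitary symmetries, finite ones included, and for short-range entangled states it extends to time reversal.
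\end{abstract}

\section{Overview}
\label{sec-Overview}

A crystal with a half-integer spin per unit cell cannot have a featureless ground state. This theorem of Lieb, Schultz and Mattis \cite{LSM} has been extended to higher dimensions \cite{Osh,Has} and, for chains, to general projective representations \cite{OTT}. It is one instance of the principle that anomalous lattice symmetries admit no invariant invertible state \cite{KSh,YK}. A quasicrystal has no unit cell. Constraints on its mean charge density were proposed in \cite{EHPG} and proved for chains in \cite{LMS}. Very recently, Zhang \cite{Zha} and Ma, Liu and Sun \cite{MLS} identified the substitute for the projective charge per unit cell, namely a class $[q]$ in the pattern-equivariant cohomology \cite{Kel,Sad} of the tiling. Both works prove that $[q]\neq0$ forbids a featureless ground state in dimension one. In higher dimension, $[q]=0$ is sufficient for such a state on a repetitive aperiodic tiling \cite[Theorem~VI.1]{Zha}, but its necessity has only been established within a class of generalized valence bond states \cite[Theorem~VII.2]{Zha}. This paper proves the necessity in dimension two for all invertible states.

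\vspace{.2cm}

Let us describe the setting. Let $\Tt$ be an edge-to-edge tiling of $\RM^2$ by convex polygons, with finitely many labelled tiles up to translation. The label of a tile $t$ fixes an interior point $x_t$, a finite-dimensional Hilbert space $\Hh_t$ and a projective unitary representation $u_t$ of a compact Lie group $G$, which may be finite:
$$
u_t(g)\,u_t(h)\;=\;\sigma_t(g,h)\,u_t(gh)\;.
$$
Spins on a Delone set of finite local complexity are covered by passing to its Voronoi tiling. The projective charge of $t$ is the class $q(t)=[\sigma_t]$ in the finite abelian group $A=H^2(G,U(1))$. The $r$-patch of a vertex $p$ consists of the labelled tiles meeting the ball of radius $r$ around $p$, translated by $-p$. A function $j$ on the oriented edges, odd under reversal, is pattern-equivariant if there is an $r$ such that its value on an edge from $p$ to $p'$ depends only on $p'-p$ and the $r$-patch of $p$. The class $[q]$ vanishes if and only if there is a pattern-equivariant $A$-valued function $j$ with
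\begin{equation}
\label{eq-Screen}
q(t)\;=\;\sum_{e\in\partial t}j(e)\qquad\mbox{for all tiles }t\;,
\end{equation}
where $\partial t$ is oriented counterclockwise. The values $j(e)$ are called bond charges.

\vspace{.2cm}

The group acts on the quasi-local algebra $\Aa=\bigotimes_tB(\Hh_t)$ by $\beta_g=\bigotimes_t\Ad\,u_t(g)$. Following \cite{LMS,MLS}, a state $\psi$ on $\Aa$ is {\it weakly pattern-equivariant} if for all $r,\epsilon>0$ there is an $r'$ such that the restrictions of $\psi$ to the balls of radius $r$ around any two vertices with the same $r'$-patch differ by at most $\epsilon$ in norm. An {\it evolution} is the automorphism generated in unit time by an interaction $\Phi(X,s)$, piecewise continuous in $s$, with
$$
\sup_{s,t}\;\sum_{X\ni t}\|\Phi(X,s)\|\,(1+{\rm diam}\,X)^k\;<\;\infty\qquad\mbox{for all }k\;.
$$
Finite-depth circuits are examples. The state $\psi$ is {\it invertible} if there is a state $\psi'$ of a second spin system on $\Tt$ such that $\psi\otimes\psi'$ is the image of a pure product state under an evolution. It is {\it short-range entangled} if $\psi'$ can be chosen as a product state of spins of bounded dimension.

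\begin{theorem}
\label{theo-Main}
If $\Aa$ has a $G$-invariant, weakly pattern-equivariant and invertible state $\psi$, then $[q]=0$.
\end{theorem}

Some remarks are in order. First, neither $\psi'$ nor the evolution has to be symmetric or pattern-equivariant. No conserved charge is needed, and $\Tt$ need not be repetitive. The converse holds after adding linear representations to the tiles, see Section~\ref{sec-Appl}, so that $[q]$ is the exact obstruction.

Second, the known arguments do not apply here. A quasicrystal cannot be closed up to a torus without defects, as is done for crystals \cite{Osh,Has}. For a chain, the bond charge is the projective class of a half-chain \cite{OTT,Zha,MLS}, but a single bond in the plane has no canonical charge. Instead, each vertex will be equipped with a truncation of the symmetry that preserves $\psi$ along the vertical ray above the vertex. Comparing the truncations at the two ends of an edge produces a phase, computed from a finite patch. This phase is close to a root of unity, and rounding it gives $j(e)$.

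Third, several ingredients are taken from earlier work. The truncation of the symmetry goes back to Else and Nayak \cite{EN}, and the $3$-cocycle in Section~\ref{sec-Lifts} is a finite-volume form of the index of Ogata \cite{Oga} and Sopenko \cite{Sop}. The algebra in that section is that of crossed modules, used for lattice symmetries in \cite{EN,KX}. Lemma~\ref{lem-Heal}(ii) is a variant of the triviality of one-dimensional invertible states \cite{KSY}. That a discrete invariant of a weakly pattern-equivariant state is fixed by a finite patch is the mechanism of \cite{MLS} for chains. The new point is the construction of bond charges from these ingredients.

Finally, Section~\ref{sec-Anti} treats anti-unitary symmetries, but only for short-range entangled states. Dimensions three and higher remain open. There the truncated symmetry leaves behind a two-dimensional invertible state, for which no analogue of Lemma~\ref{lem-Heal}(ii) is available.

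\section{Application to quasicrystalline magnets}
\label{sec-Appl}

Consider a $G$-invariant interaction of finite range whose terms are determined by patches of a fixed radius. It defines a Hamiltonian on each tiling of the hull of $\Tt$, that is, on each local limit of translates of $\Tt$.

\begin{corollary}
Suppose that $[q]\neq0$. Then either the Hamiltonian has more than one infinite-volume ground state on some tiling of the hull, or its ground state on $\Tt$ is not invertible.
\end{corollary}

\noindent{\bf Proof.} Suppose that the ground state is always unique. The ground state $\psi$ on $\Tt$ is then $G$-invariant. If it were not weakly pattern-equivariant, there would be two sequences of vertices along which the translates of $\Tt$ converge to the same tiling, while those of $\psi$ converge to different states. Both limits would be ground states on the limit tiling. Hence Theorem~\ref{theo-Main} applies.
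\hfill$\Box$

\vspace{.2cm}

As an example, put a spin $\frac12$ on each rectangle of the product of two Fibonacci tilings, and let $G=\ZM_2\times\ZM_2$ consist of the rotations by $\pi$ around the coordinate axes in spin space. Then $[q]\neq0$ by \cite[Section~V.B]{MLS}. Hence no choice of locally determined $XYZ$ couplings leads to a unique invertible ground state throughout the hull.

\vspace{.2cm}

Let us also recall the valence bond construction behind the converse. Suppose that \eqref{eq-Screen} holds, and fix a finite-dimensional projective representation $W_a$ for each class $a\in A$. Orient the edges in a translation-invariant way. For each edge $e$, add $W_{j(e)}$ to the tile on its left and $\overline{W}_{j(e)}$ to the tile on its right. Also add $\overline{\Hh}_t$ to each tile $t$. By \eqref{eq-Screen}, the total space added to a tile has trivial class. Pairing each space with its conjugate in the invariant maximally entangled vector gives a symmetric, pattern-equivariant and short-range entangled state. A construction without added spaces is given in \cite{Zha}.

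\section{Locality on large scales}
\label{sec-Local}

All identities below hold approximately on a large scale $R$. This section introduces a notation that keeps track of the errors. Let us first add to each tile countably many ancillas of every finite dimension, each in a fixed basis vector and with trivial $G$-action. The enlarged algebra and state are again denoted by $\Aa$ and $\psi$. Every unitary and automorphism constructed below involves only finitely many ancillas per tile. The notations $\gamma\varphi=\varphi\circ\gamma^{-1}$ and $u\varphi=(\Ad\,u)\varphi$ are used for a state $\varphi$.

A {\it family} is an object depending on an integer $R$ and on a cell of $\Tt$ (a vertex, an edge or a tile), with one vertex $p$ of the cell as base point. The symbol $o(1)$ refers to $R\to\infty$, {\it uniformly in the cell}. Let the plane be compactified by a circle of directions. For a subset $K$ of this compact space, $\Aa_K$ is the algebra of the tiles with $x_t\in p+R\,(K\cap\RM^2)$. The following notions do not depend on which vertex of the cell is the base point.

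\begin{itemize}
\item A bounded family $a$ of operators is supported in a compact set $K$ if $\dist(a,\Aa_O)=o(1)$ for every open $O\supset K$. There is a smallest such $K$, denoted by $\supp(a)$, because the tracial conditional expectations onto the algebras $\Aa_O$ commute.
\item A family $\gamma$ of automorphisms is {\it local} if $\gamma$ and $\gamma^{-1}$ do not enlarge supports.
\item Two families of states, or of automorphisms, {\it agree at} a point $x$ if their restrictions to $\Aa_O$ differ by $o(1)$ in norm for some open $O\ni x$. The closed set of points where two families of states do not agree is denoted by $Z(\varphi,\varphi')$. If $\gamma\varphi$ agrees with $\varphi$ at $x$, then $\gamma$ is said to {\it preserve $\varphi$ at $x$}.
\item A {\it circuit on} a compact set $K\subset\RM^2$ is a family of unitaries given by a bounded number of layers of gates with disjoint supports, where all gates have diameter $o(R)$ and lie within distance $o(R)$ of $p+RK$. It is {\it elevated} if the height of its lowest gate above $p$ tends to infinity.
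\end{itemize}

Agreement at $x$ is compatible with composing local automorphisms and with applying them to states. In particular, $Z(\gamma\varphi,\gamma\varphi')=Z(\varphi,\varphi')$, and the local families preserving $\varphi$ at $x$ form a group. Averaging over local unitary groups shows that $\Ad\,u$ agrees with the identity at $x$ if and only if $x\notin\supp(u)$.

On-site automorphisms and conjugations by circuits are local. For an evolution $\alpha$, the Lieb-Robinson bounds \cite{NSY} provide a function $f$ decaying faster than any power such that, for sets $X,Y,\Lambda$ of tiles and $a\in\Aa(X)$ with $\|a\|\leq1$,
\begin{equation}
\label{eq-LR}
\dist\big(\alpha^{\pm1}(a),\Aa(Y^c)\big)\leq\sum_{t\in Y}f(\dist(t,X))\;,
\qquad
\|\alpha(a)-\alpha_\Lambda(a)\|\leq\sum_{t\in X}f(\dist(t,\Lambda^c))\;.
\end{equation}
Here $\alpha_\Lambda$ is generated by the terms supported in $\Lambda$, and it obeys the same bounds as $\alpha$. If $K$ is compact and $O\supset K$ is open, then a point $y\notin p+RO$ has distance at least $c\,(R+|y-p|)$ from $p+RK$ for some $c>0$. Hence evolutions are local.

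A family of states is called {\it admissible} if it is of the form $\gamma\psi$ with $\gamma$ local. Such states are pure. For them, agreement at each point implies agreement on large regions.

\begin{lemma}
\label{lem-Glue}
Let $\varphi$ be admissible and $\varphi'$ any family of states. If a compact set $K$ does not meet $Z(\varphi,\varphi')$, then $\varphi$ and $\varphi'$ differ by $o(1)$ in norm on $\Aa_K$.
\end{lemma}

\noindent{\bf Proof.} Tensor both states with $\psi'$, apply a local automorphism and enlarge $K$ slightly. This reduces the claim to the case where $\varphi$ is a pure product state. Cover $K$ by open sets $O_1,\ldots,O_m$ on each of which the states differ by $o(1)$. For a finite set $X$ of tensor factors in $\Aa_K$, let $\Pi_X$ be the projection onto the product vector on $X$. Then $1-\Pi_X\leq\sum_k(1-\Pi_{X\cap O_k})$, so that $\varphi'(\Pi_X)=1-o(1)$ uniformly in $X$. This implies the claim.
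\hfill$\Box$

\section{Removal of point and line defects}
\label{sec-Heal}

This section shows that two admissible states which differ at a point or along a line can be matched by a circuit. Let $\ell$ be the closure of the vertical axis, and set $J_s=\{0\}\times[0,s]$.

\begin{lemma}
\label{lem-Heal}
Let $\varphi$ and $\varphi'$ be admissible.

\noindent{\rm (i)} If $x\in\RM^2$ is isolated in $Z(\varphi,\varphi')$, there is a circuit $v$ on $\{x\}$ such that $v\varphi'$ agrees with $\varphi$ at $x$.

\noindent{\rm (ii)} If $Z(\varphi,\varphi')\subset\ell$, there are numbers $\delta_R\to0$ and an elevated circuit $C$ on $J_3$ such that $C\varphi'$ and $\varphi$ differ by $o(1)$ on $[-1,1]\times[3\delta_R,3-3\delta_R]$. In particular, they agree at all points of $\{0\}\times(0,3)$.
\end{lemma}

\noindent{\bf Proof.} On ancillas not involved in $\varphi$ or $\varphi'$, a copy of the evolution from the definition of invertibility creates the state $\psi'\otimes\psi$. This turns $\varphi$ and $\varphi'$ into $\varphi\otimes\psi'\otimes\psi$ and $\varphi'\otimes\psi'\otimes\psi$. Let us ignore the last factor and apply one more local automorphism. Then $\varphi$ becomes a pure product state $\Omega$, and $\varphi'$ becomes the image of $\Omega$ under a local automorphism. The proof of Lemma~\ref{lem-Glue} applies to both states. The gates will be constructed in this frame, with diameters of order $\delta R$ for a fixed small $\delta$, and then be transformed back.

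Two elementary facts are needed.

\vspace{.1cm}

\noindent(a) If one marginal of a state is $o(1)$-close to $\Omega$, then the state is $o(1)$-close to the product of that marginal and the complementary one.

\vspace{.1cm}

\noindent(b) If a pure state is $o(1)$-close to the product of its marginals on a finite-dimensional factor $Q$ and on its complement, then a unitary on $Q$ makes the first marginal $o(1)$-close to $\Omega$. Indeed, if $\rho_k$ are the eigenvalues of this marginal, the overlap of the pure state with the product is $\sum_k\rho_k^3$. Hence the largest eigenvalue is $1-o(1)$.

\vspace{.1cm}

\noindent Bounded regions count as finite-dimensional here, because all but finitely many of their ancillas are decoupled.

(i) Choose $\delta_0$ such that $x$ is the only point of $Z(\Omega,\varphi')$ in the closed disc of radius $\delta_0$ around $x$. Let $Q$ be the open disc of radius $\delta<\delta_0/4$. The product of the marginals of $\varphi'$ on $Q$ and on its complement agrees with $\varphi'$ at every point. Off the circle $\partial Q$ this is obvious, and on the circle $\varphi'$ agrees with the product state $\Omega$. By Lemma~\ref{lem-Glue} and (b), there is a unitary $v$ on $Q$ such that $v\varphi'$ is $o(1)$-close to $\Omega$ on $Q$. By Lemma~\ref{lem-Glue} and (a), this then holds on the disc of radius $\delta_0$. In the original frame, $v$ is $o(1)$-close to a unitary supported in the disc of radius $2\delta$, and the states are $o(1)$-close on the disc of radius $\delta_0/2$. Now let $\delta$ tend to $0$ sufficiently slowly as $R\to\infty$.

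(ii) Let $1/\delta$ be an integer. For $2\delta\leq k\delta\leq3-2\delta$, let $M_k$ be the square of side $\delta/2$ centered at $(0,k\delta)$. Consider the product of the marginals of $\varphi'$ above and below height $k\delta$. As in (i), it agrees with $\varphi'$ at every point other than $(0,k\delta)$, including the points at infinity. By Lemma~\ref{lem-Glue}, the restriction of $\varphi'$ to the complement of $M_k$ is therefore $o(1)$-close to the product $\varphi'_-\otimes\varphi'_+$ of its lower and upper marginals.

This restriction is a factor state of type I, and $\varphi'_\pm$ are factor states. Factor states at distance less than $2$ are quasi-equivalent \cite{BR}. Hence $\varphi'_\pm$ are of type I, and the GNS space of $\varphi'$ factorizes as $\Hh_-\otimes\Hh_{M_k}\otimes\Hh_+$. Approximate the density matrices of $\varphi'_\pm$ by ones of finite rank, and purify these with unused ancillas in the upper and lower half of $M_k$ respectively. With the rest of $M_k$ in the state $\Omega$, this gives a vector that is a product across height $k\delta$. Outside of $M_k$ its state is $o(1)$-close to $\varphi'$. By Uhlmann's theorem \cite{Uhl}, a unitary $v_k$ on $M_k$ maps $\varphi'$ to this vector, up to $o(1)$.

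Each $v_k$ acts on only one side of the other cuts. Thus $\varphi''=(\prod_kv_k)\varphi'$ is $o(1)$-close to a product across each height $k\delta$. In the band between two consecutive cuts, $\varphi''$ is $o(1)$-close to $\Omega$ outside of the box $Q_k=(-\frac\delta2,\frac\delta2)\times[k\delta,(k+1)\delta)$. By (a), it is $o(1)$-close to the product of its marginals on $Q_k$ and on the complement of $Q_k$. Fact (b) now gives unitaries $v'_k$ on $Q_k$ such that $(\prod_kv'_k)\varphi''$ is $o(1)$-close to $\Omega$ between the first and the last cut.

In the original frame, each gate is $o(1)$-close to a unitary supported in the $\frac\delta8$-neighborhood of its box. Separating even and odd $k$ for the $v'_k$, one obtains three layers of gates above height $\delta R$. They match the two states up to $o(1)$ on $[-1,1]\times[3\delta,3-3\delta]$. Finally let $\delta=\delta_R$ tend to $0$ so slowly that the error remains $o(1)$ and $R\delta_R\to\infty$.
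\hfill$\Box$

\vspace{.2cm}

For an admissible $\varphi$, let $\Ee$ be the group of circuits on $J_1$ that preserve $\varphi$ at every point other than $0$.

\begin{lemma}
\label{lem-Trunc}
Let $0<s\leq1$ and let $W$ be a circuit on $J_3$ that preserves $\varphi$ on $\{0\}\times(0,s)$. Then there is a $w\in\Ee$ with $\supp(w)\subset J_s$ such that $\Ad\,w$ and $\Ad\,W$ agree at $0$. It consists of gates of $W$ and of a circuit on $\{(0,s)\}$.
\end{lemma}

\noindent{\bf Proof.} Delete all gates of $W$ that do not lie below height $sR$. The remaining circuit agrees with $W$ below height $s$ and with the identity off $J_s$. It thus preserves $\varphi$ except possibly at $0$ and $(0,s)$. Apply Lemma~\ref{lem-Heal}(i) at $(0,s)$.
\hfill$\Box$

\section{Comparison of truncated symmetries}
\label{sec-Lifts}

Throughout this section an admissible $\varphi$ is fixed. Let $\Gg$ be the group of all finite products of on-site automorphisms and conjugations by circuits on $J_3$ which, as a whole, preserve $\varphi$ on $J_1\setminus\{0\}$. It contains $\Ad\,\Ee$. It also acts on $\Ee$: for $\theta\in\Gg$ and $w\in\Ee$, the unitary $\theta(w)$ is a circuit on $J_1$, and $\Ad\,\theta(w)=\theta\circ\Ad\,w\circ\theta^{-1}$ preserves $\varphi$ on $J_1\setminus\{0\}$.

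Let $\SM$ be the group of families of phases modulo those equal to $1+o(1)$, and set
$$
\Nn\;=\;\{w\in\Ee\,:\,0\notin\supp(w)\}\;.
$$
An element $w\in\Nn$ preserves $\varphi$ everywhere. By Lemma~\ref{lem-Glue} and purity, the GNS vector of $\varphi$ is an eigenvector of $w$ up to $o(1)$. Hence $\lambda(w)=\varphi(w)$ defines a homomorphism $\lambda:\Nn\to\SM$. For $\theta\in\Gg$, the states $\theta^{-1}\varphi$ and $\varphi$ agree on a compact neighborhood of $\supp(w)$, so that $\lambda(\theta(w))=\lambda(w)$ by Lemma~\ref{lem-Glue}. Therefore
$$
\Mm\;=\;\Ee/\ker(\lambda)
$$
is a group on which $\Gg$ acts. In $\Mm$, each $w\in\Nn$ equals the central scalar $\lambda(w)$.

\begin{lemma}
\label{lem-Germ}
{\rm (i)} If $w,w'\in\Ee$ and $\Ad\,w$ agrees with $\Ad\,w'$ at $0$, then $w$ and $w'$ differ in $\Mm$ by a unique scalar.

\noindent{\rm (ii)} If $\theta,\theta'\in\Gg$ agree at $0$, they act in the same way on $\Mm$.
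\end{lemma}

\noindent{\bf Proof.} For (i), note that $w^{-1}w'\in\Nn$. For (ii), one may suppose that $\theta'$ is the identity. Then $\theta$ is $o(1)$-close to the identity on $\Aa_O$ for some open $O\ni0$. Choose $s$ with $J_s\subset O$. By Lemma~\ref{lem-Trunc}, any $w\in\Ee$ factorizes as $w_1w_2$ with $\supp(w_1)\subset J_s$ and $w_2\in\Nn$. Now $\theta(w_1)=w_1+o(1)$ and $\lambda(\theta(w_2))=\lambda(w_2)$.
\hfill$\Box$

\vspace{.2cm}

A {\it lift} $L=(\theta,F)$ consists of elements $\theta_g\in\Gg$ and $F(g,h)\in\Ee$ such that $\theta_g\theta_h$ agrees at $0$ with $\Ad\,F(g,h)\circ\theta_{gh}$ for all $g,h\in G$. No continuity in $g,h$ is required. By Lemma~\ref{lem-Germ}(i), there are scalars $\omega(g,h,k)\in\SM$ such that, in $\Mm$,
\begin{equation}
\label{eq-Omega}
F(g,h)\,F(gh,k)\;=\;\omega(g,h,k)\;\theta_g(F(h,k))\,F(g,hk)\;.
\end{equation}
Indeed, both products implement $\theta_g\theta_h\theta_k\theta_{ghk}^{-1}$ at $0$. Two lifts $L$ and $L'$ are {\it comparable} if there are $w_g\in\Ee$ such that $\theta'_g$ agrees with $\Ad\,w_g\circ\theta_g$ at $0$. For the same reason, there are then scalars $b(g,h)\in\SM$ with
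\begin{equation}
\label{eq-B}
w_g\,\theta_g(w_h)\,F(g,h)\,w_{gh}^{-1}\;=\;b(g,h)\,F'(g,h)\;.
\end{equation}
Let us now fix an integer $n\geq1$, a $2$-cycle $z$ and a $3$-chain $c$ of the bar complex of $G$ with $nz=\partial c$, see Appendix~\ref{sec-Homology} for the notation. They involve only finitely many group elements.

\begin{proposition}
\label{prop-Delta}
For comparable lifts, $\Delta(L,L')=\langle b,z\rangle\in\SM$ does not depend on the choice of the $w_g$, and
$$
\Delta(L,L')\,\Delta(L',L'')\;=\;\Delta(L,L'')\;,
\qquad
\Delta(L,L')^n\;=\;\langle\omega',c\rangle\,\langle\omega,c\rangle^{-1}\;.
$$
\end{proposition}

\noindent{\bf Proof.} By Lemma~\ref{lem-Germ}, the $w_g$ are unique in $\Mm$ up to scalars $\mu(g)$. These change $b$ by $d\mu$, and $\langle d\mu,z\rangle=1$. Moreover, $\theta'_g=\Ad\,w_g\circ\theta_g$ and $\theta_g\theta_h=\Ad\,F(g,h)\circ\theta_{gh}$ hold as automorphisms of $\Mm$. Let $\widetilde F$ denote the left side of \eqref{eq-B}. If $w'_g$ compares $L'$ with $L''$, then $w'_gw_g$ compares $L$ with $L''$, and
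$$
w'_gw_g\,\theta_g(w'_hw_h)\,F(g,h)\,(w'_{gh}w_{gh})^{-1}\;=\;w'_g\,\theta'_g(w'_h)\,\widetilde F(g,h)\,(w'_{gh})^{-1}\;.
$$
The right side equals $b(g,h)b'(g,h)F''(g,h)$, which gives the first identity. Next set $m=w_g\,\theta_g(w_h)\,\theta_g\theta_h(w_k)$. Multiplying out yields
\begin{align*}
\widetilde F(g,h)\,\widetilde F(gh,k)&\;=\;m\;F(g,h)\,F(gh,k)\;w_{ghk}^{-1}\;,\\
\theta'_g(\widetilde F(h,k))\,\widetilde F(g,hk)&\;=\;m\;\theta_g(F(h,k))\,F(g,hk)\;w_{ghk}^{-1}\;.
\end{align*}
Hence $(\theta',\widetilde F)$ satisfies \eqref{eq-Omega} with the scalars $\omega$. Inserting $\widetilde F=bF'$ shows $\omega'=\omega\,db$. Thus $\langle b,z\rangle^n=\langle db,c\rangle=\langle\omega',c\rangle\langle\omega,c\rangle^{-1}$.
\hfill$\Box$

\section{Construction of the bond charges}
\label{sec-Bonds}

The aim of this section is a pattern-equivariant function $j$, with values in the $n$th roots of unity, such that
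\begin{equation}
\label{eq-Goal}
\prod_{e\in\partial t}j(e)\;=\;\langle\sigma_t,z\rangle\qquad\mbox{for all tiles }t\;.
\end{equation}
By Lemma~\ref{lem-Homology} in the appendix, this proves Theorem~\ref{theo-Main}. Section~\ref{sec-Lifts} is used with $\varphi=\psi$. For a set $Y$ of tiles, let $\beta^Y_g$ act as $\beta_g$ on $Y$ and trivially elsewhere.

\vspace{.2cm}

Let us begin with the vertices. Let $Y_p$ consist of the tiles for which $x_t$ lies strictly to the left of $p$. Since $\psi$ is invariant, $\beta^{Y_p}_g$ preserves $\psi$ off $\ell$. Lemma~\ref{lem-Heal}(ii) provides elevated circuits $C^p_g$ such that $\theta_g=\Ad\,C^p_g\circ\beta_g^{Y_p}$ preserves $\psi$ on $\{0\}\times(0,3)$. The circuit
$$
C^p_g\;\beta^{Y_p}_g(C^p_h)\,(C^p_{gh})^{-1}
$$
implements $\theta_g\theta_h\theta_{gh}^{-1}$. Its truncation at $s=1$ by Lemma~\ref{lem-Trunc} is an elevated element $F^p(g,h)\in\Ee$. This defines a lift.

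These choices have to be made pattern-equivariant. Choose $R'\geq20R$, depending on $R$, such that the restrictions of $\psi$ to the balls of radius $20R$ around vertices with the same $R'$-patch differ by at most $1/R$. For each $R'$-patch select one vertex at which it occurs. At all other vertices with this patch, replace $C^p_g$ and $F^p(g,h)$ by the translates of those at the selected vertex. The properties required of these circuits only involve $\psi$ in the ball of radius $20R$, so they continue to hold. The scalars $\omega^p$ of the lift are expectation values of explicit products of the circuits. They therefore coincide up to $o(1)$ at vertices with the same $R'$-patch. Hence there are phases $\eta_p$, depending only on $R$ and the $R'$-patch, with
$$
\eta_p^{\,n}\;=\;\langle\omega^p,c\rangle\qquad\mbox{in }\SM\;.
$$
A family of subsets $Y\subset Y_p$ is called {\it adapted} to $p$ if $Y_p\setminus Y$ stays within bounded distance of the vertical ray pointing down from $p$. For large $R$, the automorphisms $\beta_g^Y$ and $\beta_g^{Y_p}$ then coincide on elevated circuits. Consequently
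$$
L_p(Y)\;=\;\big(\Ad\,C^p_g\circ\beta^Y_g\,,\;F^p\big)
$$
is a lift with the same scalars $\omega^p$.

\vspace{.2cm}

Next let us turn to the edges. Orient each edge $e$ from $p$ to $p'$ so that it points to the right, or upwards if it is vertical. Let $S_e$ consist of the tiles in $Y_{p'}\setminus Y_p$ for which $x_t$ lies above $e$. If $Y$ is adapted to $p$, then $Y\cup S_e$ is a disjoint union and is adapted to $p'$. Let $\theta_g$ and $\theta'_g$ be the automorphisms of the lifts $L_p(Y)$ and $L_{p'}(Y\cup S_e)$. Let $U_g$ be the product of the $u_t(g)$ over the tiles of $S_e$ below height $3R$. Conjugation by the circuit
\begin{equation}
\label{eq-W}
W_g\;=\;C_g^{p'}\,U_g\,(C_g^p)^{-1}
\end{equation}
agrees with $\theta'_g\theta_g^{-1}$ below height $3$. Hence it preserves $\psi$ on $J_1\setminus\{0\}$, and its truncation $w_g\in\Ee$ shows that the two lifts are comparable. Each gate of $w_g$ is elevated or lies in $S_e$. Thus $\theta_g(w_h)$ does not depend on $Y$, and by \eqref{eq-B} neither does
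$$
\Delta_e\;=\;\Delta\big(L_p(Y),L_{p'}(Y\cup S_e)\big)\;.
$$
Call two edges equivalent if they are translates of each other and their corresponding endpoints have the same $R'$-patches. As before, the $w_g$ can be chosen as translates of each other on equivalent edges. Hence $\Delta_e$ is represented by phases depending only on $R$ and the equivalence class of $e$. Proposition~\ref{prop-Delta} gives $(\Delta_e\,\eta_p\,\eta_{p'}^{-1})^n=1$ in $\SM$. For large $R$ there is therefore a unique nearest $n$th root of unity
\begin{equation}
\label{eq-J}
j_R(e)\;=\;\Delta_e\,\eta_p\,\eta_{p'}^{-1}\,+\,o(1)\;.
\end{equation}
For each such $R$, the function $j_R$ is pattern-equivariant. On reversed edges it is defined as the inverse.

\vspace{.2cm}

It remains to consider the tiles. As there are finitely many labels, each can be treated separately. Let $p$ and $p'$ now be the lexicographically smallest and largest vertex of $t$. By convexity, $\partial t$ consists of a lower and an upper path of positively oriented edges from $p$ to $p'$. Let $Y_\low$ and $Y_\up$ be the unions of $Y_p$ with the sets $S_e$ along these paths. Since $x_t$ is the only marked point between the paths, $Y_\low$ is the disjoint union of $Y_\up$ and $\{t\}$. By Proposition~\ref{prop-Delta},
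$$
\prod_{e\in\low}\Delta_e\;=\;\Delta\big(L_p(Y_p),L_{p'}(Y_\low)\big)\;,
\qquad
\prod_{e\in\up}\Delta_e\;=\;\Delta\big(L_p(Y_p),L_{p'}(Y_\up)\big)\;.
$$
The quotient of these products is $\Delta(L_{p'}(Y_\up),L_{p'}(Y_\low))$. These last two lifts are compared by $w_g=u_t(g)$. This unitary commutes with all elevated circuits and is fixed by $\beta^{Y_\up}$. Thus \eqref{eq-B} reads
$$
u_t(g)\,u_t(h)\,u_t(gh)^{-1}\,F^{p'}(g,h)\;=\;b(g,h)\,F^{p'}(g,h)\;,
$$
namely $b=\sigma_t$. The phases $\eta$ in \eqref{eq-J} cancel around the tile, and one obtains
$$
\prod_{e\in\partial t}j_R(e)\;=\;\langle\sigma_t,z\rangle\,+\,o(1)\;,
$$
uniformly in $t$. The left side is an $n$th root of unity, and so is $\langle\sigma_t,z\rangle$ because $\langle\sigma_t,z\rangle^n=\langle d\sigma_t,c\rangle=1$. Hence \eqref{eq-Goal} holds for $j=j_R$ once $R$ is large enough. Theorem~\ref{theo-Main} is proved.

\section{Anti-unitary symmetries}
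\label{sec-Anti}

Let now $G$ be finite and $\varepsilon:G\to\{\pm1\}$ a homomorphism, and let $u_t(g)$ be anti-unitary if $\varepsilon(g)=-1$. Such elements act on the ancillas by complex conjugation. The charges $q(t)$ lie in $A=H^2(G,U(1)_\varepsilon)$. For an antilinear automorphism $\gamma$, the state $\gamma\varphi$ is defined by $(\gamma\varphi)(\gamma(a))=\varphi(a)$ for selfadjoint $a$. The main example is time reversal, for which $q(t)\in\ZM_2$ records whether $t$ carries Kramers doublets.

\begin{theorem}
\label{theo-Anti}
If there is a $G$-invariant, weakly pattern-equivariant and short-range entangled state $\psi$, then $[q]=0$.
\end{theorem}

\noindent{\bf Proof.} Sections~\ref{sec-Local} to \ref{sec-Lifts} remain valid when antilinear on-site automorphisms are allowed. They preserve admissibility because $\psi=\beta_g^{-1}\psi$. In Section~\ref{sec-Lifts}, $\theta_g$ now acts on $\SM$ by $\mu\mapsto\mu^{\varepsilon(g)}$, so that $d$ is the twisted differential of Appendix~\ref{sec-Homology}. What changes is that $\beta_g$ cannot be continued by the identity outside of a half-plane. It will be continued by complex conjugation, and $\psi$ by a real product state.

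Fix a basis of $\Hh_t$ for each label. Let $u_t^0(g)$ be the identity or complex conjugation according to the sign of $\varepsilon(g)$. Redefine $\beta^Y_g$ to act by $u_t(g)$ on $Y$ and by $u^0_t(g)$ elsewhere. Adding a tile $t$ to $Y$ composes $\beta_g^Y$ with conjugation by the unitary $v_t(g)=u_t(g)u^0_t(g)^{-1}$, and
\begin{equation}
\label{eq-V}
v_t(g)\;u^0_t(g)\,v_t(h)\,u_t^0(g)^{-1}\;v_t(gh)^{-1}\;=\;\sigma_t(g,h)\;.
\end{equation}
Let $\chi$ be the product state of the first basis vectors. By hypothesis, $\psi=\alpha\chi$ for an evolution $\alpha$ involving ancillas of bounded total dimension per tile. Let $\alpha_p$ be generated by the terms of $\alpha$ supported outside of $Y_p$, and set $\varphi^p=\alpha_p^{-1}\psi$. By \eqref{eq-LR}, this state agrees with $\psi$ to the left of $\ell$ and with $\chi$ to the right of $\ell$. Hence $\beta_g^{Y_p}$ preserves $\varphi^p$ off $\ell$, and Section~\ref{sec-Bonds} yields lifts $L_p(Y)$ for the state $\varphi^p$.

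The state $\varphi^p$ is now part of the data that have to be copied from the selected vertices. To do so, restrict $\alpha_p$ further to $p+R\,([0,9]\times[-9,9])$, and translate the resulting unitary together with the circuits. This gives admissible states, again denoted by $\varphi^p$. On $[-8,8]^2$ they coincide up to $o(1)$ with the translates of the original states at the selected vertices.

\vspace{.2cm}

Let us show that, for sufficiently large $R'$, each edge from $p$ to $p'$ has an elevated circuit $D_e$ on $J_3$ such that $D_e\varphi^p$ and $\varphi^{p'}$ agree on $\{0\}\times(0,3)$. Lemma~\ref{lem-Heal}(ii) does not apply directly, because the two states originate from different places in $\Tt$. Let $\Sigma$ be the closure of the set of translates by $-p$ of the original data $(\Tt,\psi,\alpha^{\pm1},\alpha_p^{\pm1})$, for local convergence of tilings and convergence on each local operator. It is compact, since the dimensions are bounded and \eqref{eq-LR} holds uniformly. Its elements satisfy the same bounds. By weak pattern equivariance, the state $\psi$ of an element is determined by its tiling, compatibly with translations.

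Consider all pairs in $\Sigma$ whose tilings coincide after translation along an edge at the origin. The two states $\alpha_p^{-1}\psi$ of such a pair agree off $\ell$. The proof of Lemma~\ref{lem-Heal} only uses the uniform bounds, so it applies to the family indexed by $R$ and these pairs. It gives circuits that match the two states on $[-1,1]\times[3\delta_R,3-3\delta_R]$ up to an error $\epsilon_R\to0$. For a fixed $R$ and a fixed circuit, the error depends continuously on the pair. By compactness, one of these circuits achieves the error $\epsilon_R+1/R$ for any given pair whose tilings coincide merely on a sufficiently large ball. Increasing $R'$ accordingly gives $D_e$, and it can be chosen to depend only on the equivalence class of $e$.

\vspace{.2cm}

The groups $\Ee$, $\Gg$ and $\Mm$ are the same for two states that agree on $J_1\setminus\{0\}$. Conjugation by $D_e$ therefore maps each lift $L$ for $\varphi^p$ to a lift $D_eL$ for $\varphi^{p'}$, and it preserves $\omega$ and $\Delta$. Let us set
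$$
\Delta_e\;=\;\Delta\big(D_eL_p(Y),L_{p'}(Y\cup S_e)\big)\;.
$$
These lifts are compared by the truncation of $C_g^{p'}\,V_g\,\beta_g^Y(D_e)\,(C_g^p)^{-1}D_e^{-1}$, which replaces \eqref{eq-W}. Here $V_g$ is formed like $U_g$, but from the $v_t(g)$. As $D_e$ is elevated, $\Delta_e$ is again independent of $Y$, and \eqref{eq-J} defines a pattern-equivariant $j_R$.

Around a tile, the lift $L=L_p(Y_p)$ is now conjugated by the ordered products $D_\low$ and $D_\up$ of the $D_e$ along the two paths. One has to check that $\Delta(L,DL)=1$ for $D=D_\up^{-1}D_\low$. The circuit $D$ preserves $\varphi^p$ on $J_1\setminus\{0\}$. Let $v\in\Ee$ be its truncation, which acts on $\Mm$ as $D$ does by Lemma~\ref{lem-Germ}(ii). Then $w_g=v\,\theta_g(v)^{-1}$ compares $L$ with $DL$, and in $\Mm$
$$
w_g\,\theta_g(w_h)\,F(g,h)\,w_{gh}^{-1}\;=\;v\;\theta_g\theta_h(v)^{-1}\,F(g,h)\,\theta_{gh}(v)\;v^{-1}\;=\;v\,F(g,h)\,v^{-1}\;.
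$$
Hence $b=1$. As in Section~\ref{sec-Bonds}, the product of the $\Delta_e$ around $t$ thus equals $\Delta(L_{p'}(Y_\up),L_{p'}(Y_\low))$. Using $w_g=v_t(g)$ and \eqref{eq-V}, this is $\langle\sigma_t,z\rangle$. Now \eqref{eq-Goal} follows as before.
\hfill$\Box$

\appendix

\section{Cycles detecting projective charges}
\label{sec-Homology}

Let $G$ be regarded as an abstract group, with $\varepsilon=1$ in the unitary case. The $k$-chains of the bar complex are the finite integer combinations of symbols $[g_1|\cdots|g_k]$, and
$$
\partial[g|h]=\varepsilon(g)[h]-[gh]+[g]\;,
\qquad
\partial[g|h|k]=\varepsilon(g)[h|k]-[gh|k]+[g|hk]-[g|h]\;.
$$
A function $b$ on $G^k$ with values in $U(1)$ or $\SM$ extends to a homomorphism $\langle b,\cdot\rangle$ on the $k$-chains. Its differential is defined by $\langle db,c\rangle=\langle b,\partial c\rangle$. Associativity of the product of the $u_t(g)$ gives $d\sigma_t=1$.

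\begin{lemma}
\label{lem-Homology}
Let $G$ be finite, or a compact Lie group with $\varepsilon=1$. Then there are $2$-cycles $z_1,\ldots,z_m$ and integers $n_1,\ldots,n_m\geq1$ such that each $n_iz_i$ is a boundary and $[\sigma]\mapsto(\langle\sigma,z_i\rangle)_{i=1,\ldots,m}$ is an isomorphism from $A$ onto the product of the groups of $n_i$th roots of unity.
\end{lemma}

\noindent{\bf Proof.} For finite $G$, the group $H_2(G;\ZM_\varepsilon)$ is finite, and $A$ is its character group because $U(1)$ is divisible. Choose the $z_i$ as generators of a decomposition into cyclic groups of orders $n_i$.

For a compact Lie group, $A$ is defined by Borel cocycles and is naturally isomorphic to $H^3(BG;\ZM)$ \cite{Wig}. This group is finite, and is thus the character group of the torsion subgroup of $H_2(BG;\ZM)$. Let $G^\delta$ be $G$ with the discrete topology. By naturality, the value of $[\sigma]$ on the image of a torsion class $z\in H_2(BG^\delta;\ZM)$ is $\langle\sigma,z\rangle$. Milnor \cite[Theorem~1]{Mil} proved that $H_*(BG^\delta;\ZM/n)\to H_*(BG;\ZM/n)$ is surjective for every Lie group with finitely many components. The Bockstein homomorphism maps $H_3(\,\cdot\,;\ZM/n)$ onto the $n$-torsion of $H_2(\,\cdot\,;\ZM)$. Hence each element of order $n$ in $H_2(BG;\ZM)$ is the image of a class $z$ with $nz=0$. Apply this to the generators of a cyclic decomposition of the torsion subgroup.
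\hfill$\Box$

\vspace{.2cm}

Solutions of \eqref{eq-Goal} for $z_1,\ldots,z_m$ therefore combine to a pattern-equivariant solution of \eqref{eq-Screen}.

\end{document}
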